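# Bounded ratios of Lorentzian polynomials beyond three variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gan, Liu, Wang and Wu proved that the bounded ratios of ternary Lorentzian polynomials, and their optimal constants, are determined by quadratic derivatives. We extend both statements to every M-convex support without an octahedron, in any number of variables. We show that their generation theorem also holds for mixed volumes of three convex bodies, and we find all pairs $(n,d)$ for which the formula for optimal constants always holds. Finally, we prove a universality theorem in four variables. There, new generators appear in every degree $d\ge4$, every polyhedral description of the cone has size $2^{\Omega(d/\log d)}$, and deciding boundedness is coNP-complete.

## 1. Introduction

Let $d\ge2$ and $\Delta_n^d=\{\alpha\in\mathbb Z_{\ge0}^n:|\alpha|=d\}$. A polynomial $f=\sum_{\alpha\in\Delta_n^d}c_\alpha x^\alpha/\alpha!$ with $c_\alpha\ge0$ is *Lorentzian* if its support is M-convex and each Hessian $(c_{\beta+e_i+e_j})_{i,j}$, $\beta\in\Delta_n^{d-2}$, has at most one positive eigenvalue [BH].

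For a nonempty M-convex set $S$, let $\mathcal L(S)$ be the set of Lorentzian polynomials with support $S$, and let $\log\mathcal L(S)\subseteq\mathbb R^S$ be the set of their vectors $(\log c_\alpha)$. For $w\in\mathbb R^S$ put $c^w=\prod c_\alpha^{w_\alpha}$ and
$$\operatorname{Opt}_S(w)=\sup_{\mathcal L(S)}c^w,\qquad \operatorname{BR}(S)=\{w:\operatorname{Opt}_S(w)<\infty\}.$$

Let $S_\beta=\{\eta\ge0:\beta+\eta\in S\}$, and let $\iota_\beta$ shift the indices of an exponent vector by $\beta$. The best bound obtainable by multiplying inequalities for the quadratic derivatives is
$$\operatorname{Quad}_S(w)=\inf\Big\{\prod_\beta\operatorname{Opt}_{S_\beta}(v_\beta):\ w=\sum_\beta\iota_\beta(v_\beta)\Big\}\ \ge\ \operatorname{Opt}_S(w).$$
Here $\beta\in\Delta_n^{d-2}$ and $S_\beta\neq\emptyset$. This bound is finite exactly on the cone $K(S)=\sum_\beta\iota_\beta\operatorname{BR}(S_\beta)$. For full support we write $\operatorname{BR}(n,d)$ and $K(n,d)$.

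### Known results

- Huang, Huh, Soskin and Wang [HHSW] determined $\operatorname{BR}(n,2)$ and the optimal constants for ternary quadratics.
- Chen, Gan, Liu, Wang and Wu [I, Theorems 1 and 2] proved $\operatorname{BR}(S)=K(S)$ and $\operatorname{Opt}_S=\operatorname{Quad}_S$ for every ternary $S$. Bathija, Rohatgi and Soskin [BRS] independently treated full support. The cone $\operatorname{BR}(3,d)$ is generated by $3\binom d2$ triangular ratios.
- Baldi and Kummer [BK], and [BRS] for full support, showed that $\operatorname{BR}(S)$ is dual to the set of M-convex functions on $S$.
- By [II, Theorem 1], $\operatorname{BR}(S)=K(S)$ for all $S\subseteq\Delta_n^d$ exactly when $n\le3$, $d=2$ or $(n,d)=(4,3)$. In all other cases $K(n,d)\subsetneq\operatorname{BR}(n,d)$. The equality $\operatorname{BR}(4,3)=K(4,3)$ is due to [BRS].
- By [BRS, Theorem C], volume polynomials of three axis-parallel boxes have bounded-ratio cone $\operatorname{BR}(3,d)$ exactly when $d\le5$.

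### New results

An *octahedron* is a set of six points $\beta+e_i+e_j$, where $\{i,j\}$ runs over the two-element subsets of a set of four indices.

**Theorem A.** *Let $n$ and $d\ge2$ be arbitrary, and let $S\subseteq\Delta_n^d$ be a nonempty M-convex set containing no octahedron. Then $\log\mathcal L(S)$ is convex, and*
$$\operatorname{BR}(S)=K(S),\qquad \operatorname{Opt}_S=\operatorname{Quad}_S .$$
*For $w\in\operatorname{BR}(S)$ the infimum is attained, and each of its factors is an optimal constant for quadratics in at most three variables.*

Those factors are known in closed form ([HHSW, Theorem C] and [I, Section 4]). A ternary support has no octahedron, so Theorem A contains Theorems 1 and 2 of [I].

There are also examples with $n$ and $d$ both arbitrarily large. Let $\mathcal B\subseteq\{0,1\}^m$ be the set of bases of a binary matroid, let $k\in\mathbb Z_{\ge0}^m$, and take
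$$S=\{\alpha\in\mathbb Z_{\ge0}^{2m}:(\alpha_{2i-1}+\alpha_{2i})_{i\le m}\in k+\mathcal B\}.$$
An octahedron in this M-convex set would give either three values of one pair sum or a $U_{2,4}$ minor of the matroid.

In what follows, $\mathcal C$ denotes any one of these five classes:

1. Lorentzian polynomials;
2. volume polynomials $\operatorname{Vol}(\sum x_iK_i)$ of convex bodies in $\mathbb R^d$;
3. volume polynomials of parallelotopes (sums of $d$ segments, possibly degenerate);
4. homogeneous stable polynomials with nonnegative coefficients;
5. determinants $\det(\sum x_iH_i)$ with real positive semidefinite $d\times d$ matrices $H_i$.

Each class consists of Lorentzian polynomials [BH] and contains class 3 or class 5. Let $\operatorname{BR}_{\mathcal C}(S)\supseteq\operatorname{BR}(S)$ be the cone of ratios bounded on $\mathcal C\cap\mathcal L(S)$.

**Theorem B.** *There is a constant $C_d$ such that, for every ternary Lorentzian $f$ of degree $d$, some $g\in\mathcal C$ satisfies $C_d^{-1}c_\alpha(f)\le c_\alpha(g)\le C_d\,c_\alpha(f)$ for all $\alpha$. Hence $\operatorname{BR}_{\mathcal C}(S)=K(S)$ for every ternary M-convex $S$.*

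Up to the constant, this lists all monomial inequalities among mixed volumes of three convex bodies, in every dimension.

**Theorem C.** *The identity $\operatorname{Opt}_S=\operatorname{Quad}_S$ holds for all M-convex $S\subseteq\Delta_n^d$ if and only if $n\le3$ or $d=2$. In every other case it fails for full support.*

The new case is $(4,3)$, where the cone is quadratically generated but the formula for constants fails.

A *polyhedral lift of size $r$* of a convex set expresses it as a linear image of an affine slice of $\mathbb R^r_{\ge0}$. A *semidefinite lift of size $r$* uses the cone of positive semidefinite $r\times r$ matrices instead. A cone with $r$ generators has a polyhedral lift of size $r$.

**Theorem D.** *Fix $n\ge4$ and a class $\mathcal C$.*

*(a) For every $d\ge5$ there is an explicit $w\in\operatorname{BR}(n,d)$ that is not a sum of vectors $\iota_\beta(v)$ with $1\le|\beta|\le d-2$ and $v\in\operatorname{BR}_{\mathcal C}(n,d-|\beta|)$.*

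*(b) Every polyhedral lift of $\operatorname{BR}_{\mathcal C}(n,d)$ has size $2^{\Omega(d/\log d)}$. Every semidefinite lift has size $2^{d^{\Omega(1)}}$.*

*(c) Given $d$ and the full list of integer exponents $w_\alpha$ in binary, it is coNP-hard to decide whether $w\in\operatorname{BR}_{\mathcal C}(n,d)$. For Lorentzian polynomials the problem is coNP-complete.*

The negative results of [II] rule out generation in degree two. Theorem D rules out generation in any bounded degree, and any linear or semidefinite description of polynomial size. In three variables, by contrast, Theorem B makes the problem in (c) a linear program of polynomial size. Combining (a) with [II] gives a full classification.

**Corollary E.** *For $d\ge3$, one has $\operatorname{BR}(n,d)=\sum_i\iota_{e_i}\operatorname{BR}(n,d-1)$ if and only if $n\le3$ or $(n,d)=(4,3)$.*

## 2. Preliminaries

Call a symmetric matrix $P=(p_{ij})$ *Lorentzian* if it has nonnegative entries and at most one positive eigenvalue. We also regard $P$ as a bilinear form. Every Lorentzian matrix or polynomial is a limit of ones with full support [BH].

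The next lemma is standard; see [HHSW, BHKL] for sharper statements.

**Lemma 1.** *Let $P$ be symmetric with nonnegative entries.*

*(i) If $P(u,u)>0$, then $P$ is Lorentzian if and only if the form*
$$G(v,v')=P(u,v)P(u,v')-P(u,u)P(v,v')$$
*is positive semidefinite. In particular, if row $i$ is positive, then $P$ is Lorentzian if and only if*
$$\Gamma^i(P)=\Big(1-\frac{p_{ii}p_{jk}}{p_{ij}p_{ik}}\Big)_{j,k\ne i}\succeq0 .$$

*(ii) If $P$ is Lorentzian, then $p_{ii}p_{jk}\le2p_{ij}p_{ik}$. If its entries are also positive, then $p_{ij}p_{kl}\le4\max(p_{ik}p_{jl},\,p_{il}p_{jk})$. The indices need not be distinct.*

*Proof.* Both conditions in (i) say that $P$ is negative semidefinite on the hyperplane $P(u,\cdot)=0$.

For nonnegative vectors $u,v,v'$ with $P(u,u)>0$, Cauchy–Schwarz gives $-G(v,v')\le P(u,v)P(u,v')$. Hence
$$P(u,u)P(v,v')\le2P(u,v)P(u,v'),$$
and this is trivial when $P(u,u)=0$. Coordinate vectors give the first inequality of (ii). The choice $u=e_i+(p_{ik}/p_{jk})e_j$, $v=e_k$, $v'=e_l$ gives $p_{ij}p_{kl}\le2(p_{ik}p_{jl}+p_{il}p_{jk})$. ∎

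For $\nu:\Delta_n^d\to\mathbb R$ and a given $\beta\in\Delta_n^{d-2}$, write $\nu_{ij}=\nu(\beta+e_i+e_j)$. Let $\mathcal M$ be the set of $\nu$ such that
$$\nu_{ij}+\nu_{kl}\ge\min(\nu_{ik}+\nu_{jl},\ \nu_{il}+\nu_{jk})\quad\text{for all }\beta,i,j,k,l. \tag{1}$$
These are the M-convex functions [Mu, Theorem 6.4].

A *triangular functional* is an expression $\nu_{ii}+\nu_{jk}-\nu_{ij}-\nu_{ik}$ with $i,j,k$ distinct. For $n\ge3$, the cases of (1) with a repeated index are equivalent to the nonnegativity of all triangular functionals. Indeed, the only other nontrivial such case is $\nu_{ii}+\nu_{jj}-2\nu_{ij}\ge0$, whose left side is a sum of two triangular functionals.

We identify an exponent vector $w$ with the functional $w(\nu)=\sum w_\alpha\nu(\alpha)$. The following is one half of the duality theorem of [BK, BRS].

**Lemma 2.** *If $w\ge0$ on $\mathcal M$, then $w\in\operatorname{BR}(n,d)$.*

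*Proof.* Choosing one term of each minimum in (1) writes $\mathcal M$ as a finite union of cones $\{\nu:L_\sigma\nu\ge0\}$. By Farkas' lemma, $w$ is a nonnegative combination of the rows of each $L_\sigma$. For a Lorentzian polynomial of full support, Lemma 1 shows that $\nu=-\log c$ satisfies $L_\sigma\nu\ge-\log4$ coordinatewise for some $\sigma$. So $w(\nu)=-\log c^w$ is uniformly bounded below. ∎

## 3. Proof of Theorem A

We use two facts about quadratics in at most three variables with a fixed M-convex support $T_0$.

- The set $\log\mathcal L(T_0)$ is convex [I, Theorem 3.10].
- Such a quadratic is Lorentzian if all ratios $p_{ii}p_{jj}/p_{ij}^2$ and $p_{ii}p_{jk}/(p_{ij}p_{ik})$ that have distinct indices and are defined on $T_0$ are at most $1$ [I, Corollary 3.4].

**Step 1: each quadratic derivative reduces to three variables.** Let $T=S_\beta\neq\emptyset$, and let $V$ be the set of indices occurring in $T$. The set $\mathcal L(T)$ is nonempty [BH, Theorem 3.10]. Let $P$ be any member.

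Suppose that $i\ne j$ lie in $V$ and $p_{ij}=0$. Choose $k$ with $p_{jk}>0$. Lemma 1(ii) gives $p_{ii}=0$, and likewise $p_{jj}=0$. Put
$$u=(1,\dots,1),\qquad v=\frac{e_i}{P(u,e_i)}-\frac{e_j}{P(u,e_j)}.$$
Then $P(u,v)=P(v,v)=0$, so $G(v,v)=0$. Since $G\succeq0$, we get $G(v,\cdot)=0$ and hence $P(v,\cdot)=0$. Thus rows $i$ and $j$ are positive multiples of each other.

It follows that "$i=j$ or $e_i+e_j\notin T$" is an equivalence relation on $V$. Four inequivalent indices would give an octahedron in $S$, so there are at most three classes.

Choose a representative of each class, and let $r(i)$ be the representative of $i$. Let $T_0$ be the part of $T$ involving only representatives. Every $P\in\mathcal L(T)$ has the form
$$p_{ij}=s_is_j\,p^0_{r(i)r(j)}\quad(i,j\in V),\qquad s\in\mathbb R_{>0}^V,\quad P^0\in\mathcal L(T_0). \tag{2}$$
Conversely, every matrix (2) has support $T$, and it is Lorentzian because it is a pullback of $P^0$. So $\log\mathcal L(T)$ is a linear image of $\mathbb R^V\times\log\mathcal L(T_0)$, and is convex.

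Formula (2) also shows that $\operatorname{Opt}_T(v)=\infty$ unless $\sum v_\eta\eta=0$. When this sum vanishes, $\operatorname{Opt}_T(v)=\operatorname{Opt}_{T_0}(r_*v)$, where $r_*$ adds the exponents of the entries identified by $r$.

**Step 2: a common relative interior point.** As in [BRS, I], take $q(\alpha)=-\|\alpha\|_2^2$. The matrix with entries $e^{q(\beta+e_i+e_j)}$ on $T$ has the form (2), where the nonzero entries of $P^0$ are $1$ off the diagonal and $e^{-2}$ on it. The ratios listed above equal $e^{-4}$ or $e^{-2}$, so $P^0$ gives an interior point of $\log\mathcal L(T_0)$.

Linear maps carry relative interiors onto relative interiors [Ro, Theorem 6.6]. Therefore $q$ lies in the relative interior of every convex set
$$D_\beta=\{a\in\mathbb R^S:(a_{\beta+\eta})_{\eta\in S_\beta}\in\log\mathcal L(S_\beta)\}.$$

**Step 3: duality.** By definition $\log\mathcal L(S)=\bigcap_\beta D_\beta$, so this set is convex. When finitely many convex sets have a common relative interior point, the support function of their intersection is the infimal convolution of their support functions, and the infimum is attained [Ro, Corollary 16.4.1].

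The support function of $D_\beta$ equals $\log\operatorname{Opt}_{S_\beta}(v)$ at $\iota_\beta(v)$, and is infinite outside the image of $\iota_\beta$. Hence $\operatorname{Opt}_S=\operatorname{Quad}_S$, with attainment. Comparing the sets where the two sides are finite gives $\operatorname{BR}(S)=K(S)$. ∎

## 4. Realization by parallelotopes and determinants

Call $\nu\in\mathcal M$ *cyclic* if
$$\nu_{ik}+\nu_{jl}=\min(\nu_{ij}+\nu_{kl},\ \nu_{il}+\nu_{jk})\quad\text{for all }\beta\text{ and }i<j<k<l. \tag{3}$$
Then (3) also holds for $i\le j\le k\le l$. If two consecutive indices agree, one term of the minimum equals the left side, and the other is at least as large by (1).

Equation (3) is the octahedron recurrence for hives, whose connection with positivity is well known [KTW, GS]. The next lemma is a uniform version of the equality of the positive Dressian and the positive tropical Grassmannian [SW, ALS]. We include a proof. Write $[I]$ for the maximal minor of a matrix on the column set $I$, and $Jab$ for $J\cup\{a,b\}$.

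**Lemma 3.** *Let $p$ be a real function on the $d$-subsets of $\{1,\dots,N\}$ such that*
$$p(Jac)+p(Jbe)=\min\big(p(Jab)+p(Jce),\ p(Jae)+p(Jbc)\big)$$
*whenever $|J|=d-2$ and $a<b<c<e$ lie outside $J$. Then some real $d\times N$ matrix satisfies $C^{-1}\le[I]\exp p(I)\le C$ for all $I$, where $C$ depends only on $N$ and $d$.*

*Proof.* Call $I_0=\{1,\dots,d\}$ and the sets
$$I(i,e)=\{1,\dots,i\}\cup\{e-d+i+1,\dots,e\},\qquad 0\le i<d<e\le N,$$
*initial*. We first arrange that $[I]=\exp(-p(I))$ for all initial $I$.

Take the first $d$ columns to be diagonal, with the required determinant. Fill the other columns from left to right, each from bottom to top. The minor $[I(i,e)]$ depends only on the entry $(i+1,e)$ and on entries already chosen. It is affine in that entry. The slope is a nonzero multiple of $[I(i+1,e-1)]$, or of $[I_0]$ if $i+1=d$ or $e-1=d$. So the minor can be given its required value.

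Now let $I$ be non-initial. Let $a(I)=a$ be its least missing index and let $e=\max I$. There are $b\in I$ and $c\notin I$ with $a<b<c<e$. For $J=I\setminus\{b,e\}$, the Plücker relation reads
$$[I]\,[Jac]=[Jab]\,[Jce]+[Jae]\,[Jbc].$$
The other five sets precede $I$ in the lexicographic order of the triples $(\max I,\,-a(I),\,-\sum_{i\in I}i)$. If their minors are within a factor $C$ of their targets, the hypothesis on $p$ shows that $[I]$ is within a factor $2C^3$ of its target. Induction finishes the proof. ∎

**Proposition 4.** *If $\nu$ is cyclic, then $\mathcal C$ contains a polynomial with $C^{-1}\le c_\alpha e^{\nu(\alpha)}\le C$ for all $\alpha$, where $C$ depends only on $n$ and $d$. Consequently, $w(\nu)\ge0$ for all $w\in\operatorname{BR}_{\mathcal C}(n,d)$.*

*Proof.* Split $\{1,\dots,nd\}$ into $n$ consecutive blocks of size $d$. Let $\alpha(I)$ record the number of elements of $I$ in each block. By (3) for weakly increasing indices, $p(I)=\nu(\alpha(I))$ satisfies the hypothesis of Lemma 3.

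Let $(W_1|\cdots|W_n)$ be the resulting matrix, and let $\Pi_i$ be the parallelotope spanned by the columns of $W_i$. The zonotope volume formula and the Cauchy–Binet formula give
$$\operatorname{Vol}\Big(\sum x_i\Pi_i\Big)=\sum_I\big|[I]\big|\,x^{\alpha(I)},\qquad \det\Big(\sum x_iW_iW_i^{\mathsf T}\Big)=\sum_I[I]^2x^{\alpha(I)}. \tag{4}$$
The first formula handles class 3. The second, applied to $\nu/2$, handles class 5. For the last assertion, apply this to $t\nu$ and let $t\to\infty$. ∎

**Proof of Theorem B.** Suppose first that $f$ has full support. Every triangular functional takes the value $2$ on $\|\alpha\|_2^2$. By Lemma 1(ii), the function
$$\nu(\alpha)=-\log c_\alpha(f)+\tfrac12(\log2)\|\alpha\|_2^2$$
therefore lies in $\mathcal M$. It is cyclic because there are only three indices. Proposition 4 gives $g$.

A general $f$ is a limit of Lorentzian polynomials of full support. The vectors of maximal minors of the corresponding matrices are bounded, so a subsequence converges. The limit is again a vector of maximal minors, since such vectors form a closed set. Formula (4) then gives $g$, with the same constant.

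The polynomials $f$ and $g$ have the same support. Hence $\operatorname{BR}_{\mathcal C}(S)=\operatorname{BR}(S)=K(S)$. ∎

For classes 4 and 5 with full support, this is essentially the hive theorem of Speyer [Sp] and Brändén [Br].

## 5. Proof of Theorem C

The case $d=2$ is a tautology, and $n\le3$ follows from Theorem A. For every other pair except $(4,3)$, [II] gives $w\in\operatorname{BR}(n,d)\setminus K(n,d)$, and then $\operatorname{Opt}(w)<\infty=\operatorname{Quad}(w)$.

Let $S=\Delta_4^3$, and write $c_{ijk}$ for $c_{e_i+e_j+e_k}$. For $k=3,4$, define the triangular ratios
$$r_k=\frac{c_{11k}c_{234}}{c_{12k}c_{134}},\quad s_k=\frac{c_{22k}c_{134}}{c_{12k}c_{234}},\quad g_k=\frac{c_{112}c_{22k}}{c_{122}c_{12k}},\quad g_2=\frac{c_{112}c_{234}}{c_{123}c_{124}}.$$
Let $w$ be the exponent vector of $r_3s_3^5\cdot r_4s_4^5\cdot g_2g_3g_4$, and put $\kappa=(5^5/3^6)^2\cdot27/8$. We prove that
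$$\operatorname{Opt}_S(w)<\kappa=\operatorname{Quad}_S(w).$$
Let $P_i$ denote the Hessian of $\partial_if$.

**Step 1: $\operatorname{Quad}_S(w)\le\kappa$.** The ternary inequality of [I, Lemma 3.3(v)], applied to $P_k$ with row and column $k$ deleted, gives $r_k+s_k\le2$. On this region $r_ks_k^5$ has maximum $5^5/3^6$, attained only at $(1/3,5/3)$.

The matrix $\Gamma^1(P_2)$ has diagonal entries at most $1$ and off-diagonal entries $1-g_j$. Evaluating it at $(1,1,1)$ gives $g_2+g_3+g_4\le9/2$. On this region $g_2g_3g_4$ has maximum $27/8$, attained only when all $g_j=3/2$.

**Step 2: $\operatorname{Opt}_S(w)<\kappa$.** Otherwise $c^w\to\kappa$ along a sequence of Lorentzian cubics. Rescale the variables so that $c_{123}=c_{124}=c_{134}=c_{234}=1$. The regions in Step 1 are compact and the maximizers are unique, so
$$c_{113},c_{114}\to\tfrac13,\qquad c_{223},c_{224},c_{122}\to\tfrac53,\qquad c_{112}\to\tfrac32. \tag{5}$$
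The matrix $\Gamma=\Gamma^2(P_1)$, indexed by $1,3,4$, then has $\Gamma_{34}\to-2/3$ and $\Gamma_{13},\Gamma_{14}\to17/27$. Evaluating it at $(-1,1,1)$ gives
$$0\le3+2\Gamma_{34}-2\Gamma_{13}-2\Gamma_{14}\longrightarrow-\tfrac{23}{27},$$
a contradiction.

**Step 3: $\operatorname{Quad}_S(w)\ge\kappa$.** Let $c^*$ have the four squarefree coefficients equal to $1$, the six limiting values in (5), and zeros elsewhere. Let $P_i^*$ be its Hessians. Then $(c^*)^w=\kappa$.

Suppose that $w=\sum_i\iota_{e_i}(v_i)$ with $v_i\in\operatorname{BR}(4,2)$. Write $v_i(jk)$ for the exponent of $p_{jk}$ in $v_i$. Decreasing a diagonal entry preserves the Lorentzian property, so all $v_j(ii)\ge0$. Since $c_{iii}$ does not occur in $w$, we have $v_i(ii)=0$.

Let $i\in\{3,4\}$ and $j\ne i$. The coefficient $c_{iij}$ does not occur in $w$, so $v_i(ij)=-v_j(ii)\le0$. A bounded ratio is invariant under rescaling a variable, which gives $\sum_{j\ne i}v_i(ij)=0$. Hence all these exponents vanish.

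Each $v_i$ therefore involves only nonzero entries of $P_i^*$. By continuity, the bound $\operatorname{Opt}(v_i)$ applies to every Lorentzian matrix in which those entries are positive.

The matrix $\Gamma^1(P_2^*)$ has diagonal entries $1$ and off-diagonal entries $-1/2$. For $k=3,4$, after deleting the zero row and column of $P_k^*$,
$$\Gamma^1(P_k^*)=\begin{pmatrix}4/9&2/3\\2/3&1\end{pmatrix}.$$
So $P_2^*,P_3^*,P_4^*$ are Lorentzian, and $(P_i^*)^{v_i}\le\operatorname{Opt}(v_i)$ for $i=2,3,4$.

For $i=1$, consider the matrix with the same support as $P_1^*$ whose nonzero entries are all $1$, except that $p_{13}=\varepsilon\in(0,1)$. It is Lorentzian by the test $\Gamma^2$. Letting $\varepsilon\to0$ shows that $v_1(13)\ge0$. Likewise $v_1(14)\ge0$.

Obtain $P'$ from $P_1^*$ by increasing $p_{13}$ and $p_{14}$ from $1/3$ to $9/10$. Then $\Gamma^2(P')$ is the identity matrix except for $\Gamma_{34}=\Gamma_{43}=-2/3$. So $P'$ is Lorentzian, and
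$$(P_1^*)^{v_1}\le(P')^{v_1}\le\operatorname{Opt}(v_1).$$
Multiplying the four inequalities gives $\kappa\le\prod_i\operatorname{Opt}(v_i)$. ∎

## 6. Proof of Theorem D

It suffices to treat $n=4$. Each class $\mathcal C$ is preserved by setting $x_5=\dots=x_n=0$ and by substituting $x_4+\dots+x_n$ for $x_4$. So a vector supported on $\Delta_4^d$ lies in $\operatorname{BR}_{\mathcal C}(n,d)$ exactly when it lies in $\operatorname{BR}_{\mathcal C}(4,d)$. Moreover, merging the indices $4,\dots,n$ maps $\operatorname{BR}_{\mathcal C}(n,k)$ into $\operatorname{BR}_{\mathcal C}(4,k)$ and takes shifts to shifts.

### 6.1. Coordinates

Put $D=d-2$. Write $\nu(x,y,z)$ for the value of $\nu$ at $\alpha=(x,z,y,d-x-y-z)$; note that $z$ is the second coordinate of $\alpha$. A *base point* is a triple of nonnegative integers with $x+y+z\le D$. It stands for $\beta=(x,z,y,D-x-y-z)$.

Using the forward differences $\delta_x,\delta_y,\delta_z$, define six functionals at each base point:
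$$E=\delta_x\delta_y\nu,\qquad A=\delta_x\delta_z\nu,\qquad B=\delta_y\delta_z\nu,$$
$$X=\delta_x(\delta_x-\delta_z)\nu,\qquad Y=\delta_y(\delta_y-\delta_z)\nu,\qquad Z=(\delta_z-\delta_x)(\delta_z-\delta_y)\nu.$$
All six are triangular, so they are nonnegative on $\mathcal M$. Condition (1) for the pairs $13$ and $24$ says that
$$E\ge\min(A,B)\quad\text{on }\mathcal M. \tag{6}$$

**Lemma 5.** *If $E=0$, $AB=0$ and $A,B,X,Y,Z\ge0$ at every base point, then $\nu$ is cyclic.*

*Proof.* Fix a base point, and subtract an affine function so that $\nu_{i4}=0$ for all $i$. For a set $I$ of indices, let $J_I$ be the matrix with entries $1$ on $I\times I$ and $0$ elsewhere. Then
$$(\nu_{ij})=XJ_{\{1\}}+ZJ_{\{2\}}+YJ_{\{3\}}+AJ_{\{1,2\}}+BJ_{\{2,3\}}.$$
Every triangular functional is nonnegative on every $J_I$. Also
$$\nu_{13}+\nu_{24}=0,\qquad \nu_{12}+\nu_{34}=A,\qquad \nu_{14}+\nu_{23}=B.$$
Since $\min(A,B)=0$, both (1) and (3) hold. ∎

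If $E$ vanishes identically, then $\nu(x,y,z)=\nu(x,0,z)+\nu(0,y,z)-\nu(0,0,z)$. By telescoping, such functions are exactly those of the form
$$\nu=\sum_{x'<x,\ z'<z}a(x',z')+\sum_{y'<y,\ z'<z}b(y',z')+\varphi_1(x)+\varphi_2(y)+\varphi_3(z).$$
The arrays $a,b$ are arbitrary, indexed by nonnegative pairs with sum at most $D$. The second differences $\xi,\eta,\zeta$ of $\varphi_1,\varphi_2,\varphi_3$ are arbitrary sequences on $\{0,\dots,D\}$. We call $(a,b,\xi,\eta,\zeta)$ the *data* of $\nu$.

Taking differences gives $A=a(x,z)$, $B=b(y,z)$ and
$$\begin{aligned}
X&=\xi(x)+\sum_{z'<z}a(x+1,z')-\sum_{z'\le z}a(x,z'),\\
Y&=\eta(y)+\sum_{z'<z}b(y+1,z')-\sum_{z'\le z}b(y,z'),\\
Z&=\zeta(z)+F_a(x,z)+F_b(y,z),
\end{aligned} \tag{7}$$
where
$$F_a(x,z)=\sum_{x'<x}a(x',z+1)-\sum_{x'\le x}a(x',z).$$

One may picture $a$ and $b$ as two honeycombs in the sense of Knutson and Tao [KT], coupled through the common coordinate $z$.

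### 6.2. A new generator in every degree

Let $d\ge5$, so that $D\ge3$. Define
$$U=Z(D-1,0,0)+\sum_{x=1}^{D-2}A(x,0,0)+\sum_{x=0}^{D-2}E(x,0,1)+\sum_{z=2}^{D}X(D-z,0,z).$$
Let $U'$ be its image under $x\leftrightarrow y$, which exchanges $A$ with $B$ and $X$ with $Y$. Our ratio is
$$w=U+U'+E(0,0,D)-Z(0,0,0).$$

**The ratio is bounded.** As in [II, Section 4], we bound one quantity in two ways and then apply (6). Set $y=0$ and omit it from the notation. The definitions give the identities
$$Z(x+1,z)-Z(x,z)=(A-E)(x,z+1)-(A-E)(x+1,z), \tag{8}$$
$$X(x,z+1)-X(x,z)=A(x+1,z)-A(x,z+1). \tag{9}$$

Let $\nu\in\mathcal M$. Sum (8) over $0\le x\le D-2$ with $z=0$, and discard nonpositive terms:
$$Z(0,0)\le Z(D-1,0)+\sum_{x=1}^{D-2}A(x,0)+\sum_{x=0}^{D-2}E(x,1)+A(D-1,0)-A(D-2,1).$$
Adding (9) at $(D-2,0)$ and at $(D-2,1)$ gives
$$A(D-1,0)-A(D-2,1)\le A(D-2,2)+X(D-2,2).$$
Adding (9) at $(D-z-1,z)$ for $2\le z<D$ gives
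$$A(D-2,2)\le A(0,D)+\sum_{z=3}^DX(D-z,z).$$

Together these say that $Z(0,0,0)\le U+A(0,0,D)$. By symmetry, $Z(0,0,0)\le U'+B(0,0,D)$. Since $U,U'\ge0$, inequality (6) gives $w(\nu)\ge0$. By Lemma 2, $w\in\operatorname{BR}(4,d)$.

**The ratio does not come from lower degree.** Let $\nu^*$ have the following data, with all unspecified values zero:

- $a=b=1$ at $(D-1,0)$ and at $(D-z,z)$ for $2\le z\le D$;
- $\xi(D-1)=\eta(D-1)=1$;
- $\zeta(0)=1$ and $\zeta(D)=2$.

By (7), $X=\mathbf 1[x=D-2,\,z=1]$ and $Y=\mathbf 1[y=D-2,\,z=1]$. Also
$$F_a(x,z)=F_b(x,z)=\begin{cases}-\mathbf 1[x\ge D-1],&z=0,\\ \mathbf 1[x\ge D-1],&z=1,\\ 0,&2\le z<D,\\ -1,&z=D.\end{cases}$$
No base point has both $x,y\ge D-1$, because $D\ge3$. So $Z\ge0$ everywhere, and $AB\neq0$ only at $(0,0,D)$. We find $U=U'=0$ and $Z(0,0,0)=1$. Hence $w(\nu^*)=-1$.

Now let $1\le|\beta|\le d-2$, and restrict $\nu^*$ to $\beta+\Delta_4^{d-|\beta|}$. There are two cases.

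- If $\beta$ is not a multiple of $e_2$, the restriction does not involve the base point $(0,0,D)$. It is cyclic by Lemma 5.
- If $\beta$ is a multiple of $e_2$, the restriction involves only base points with $z\ge1$. Write $\nu^*$ as a sum of functions with data $(a,0,\xi,0,\zeta/2)$ and $(0,b,0,\eta,\zeta/2)$. Both satisfy the conditions of Lemma 5 for $z\ge1$, so the restriction is a sum of two cyclic functions.

In both cases Proposition 4 gives $\iota_\beta(v)(\nu^*)\ge0$ for every $v\in\operatorname{BR}_{\mathcal C}(4,d-|\beta|)$. Since $w(\nu^*)<0$, this proves (a). ∎

**Proof of Corollary E.** The positive cases follow from quadratic generation. For $n\ge4$ and $d\ge5$, use (a). For $n\ge5$ and $d=3$, the failure is the result of [II]. Finally, [II] gives
$$\sum_i\iota_{e_i}\operatorname{BR}(4,3)=K(4,4)\ne\operatorname{BR}(4,4),$$
and merging indices extends this failure to $d=4$ and all $n\ge4$. ∎

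### 6.3. Universality

A *system* $\Sigma$ in unknowns $u\in\mathbb R^m_{\ge0}$ is a finite list of constraints, numbered $k=1,2,\dots$. Each constraint has one of the forms
$$u(I_k)=u(J_k)\quad\text{(an equation)},\qquad u(I_k)\,u(J_k)=0\quad\text{(an exclusion)}.$$
Here $I_k,J_k$ are nonempty sets of indices and $u(I)=\sum_{i\in I}u_i$. We always include the trivial equations $u_i=u_i$. The *size* of $\Sigma$ is $s=\sum_k(|I_k|+|J_k|)$, and $\operatorname{Sol}(\Sigma)$ is its solution set.

**Theorem 6.** *Let $\Sigma$ have size $s$, and let $d\ge9s+2$. In time polynomial in $d$ one can construct triangular functionals $\pi=(\pi_1,\dots,\pi_m)$ on $\mathbb R^{\Delta_4^d}$, and a sum $\tau$ of triangular functionals, such that*
$$\pi\{\nu\in\mathcal M:\tau(\nu)=0\}=\pi\{\nu\text{ cyclic}:\tau(\nu)=0\}=\operatorname{Sol}(\Sigma).$$

The construction copies each unknown along consecutive columns of the arrays $a$ and $b$. Entries in a low row meet at a base point, where (6) imposes an exclusion. Entries in a high row never meet, and there $Z$ can impose an equation.

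*Proof.* **Construction.** Give constraint $k$ the height
$$z_k=2k\ \text{ for an exclusion},\qquad z_k=D-5s+2k\ \text{ for an equation}.$$
Since $2k\le s$ and $D\ge9s$, exclusions have heights in $[2,s]$ and equations have heights in $(D-5s,\,D-4s]$. Any two heights differ by at least $2$.

Give each pair $(i,k)$ with $i\in I_k$ its own column $x\in[3s,4s)$, and call $(x,z_k)$ an *$a$-mark of $i$*. Do this so that the marks of each unknown occupy consecutive columns, with heights decreasing from left to right. Call a column $x$ *linked* if columns $x$ and $x+1$ carry marks of the same unknown. Define $b$-marks $(y,z_k)$ and their linked columns in the same way, using the sets $J_k$.

Let $\tau$ be the sum of the following functionals:

1. $E$ at every base point;
2. $A(x,0,z)$ whenever $(x,z)$ is not an $a$-mark, and $B(0,y,z)$ whenever $(y,z)$ is not a $b$-mark;
3. $X(x,0,0)$ and $X(x,0,z)$ for each $a$-mark $(x,z)$ in a linked column, and likewise $Y(0,y,0)$ and $Y(0,y,z)$ for each $b$-mark in a linked column;
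4. $Z(4s,0,z_k)$ and $Z(0,4s,z_k)$ for each equation $k$.

Let $\pi_i=A(x,0,z)$ for one chosen $a$-mark $(x,z)$ of $i$.

**From functions to solutions.** Let $\nu\in\mathcal M$ with $\tau(\nu)=0$. Every listed functional is nonnegative, so each one vanishes. By items 1 and 2, formulas (7) apply, and $a,b$ are nonnegative and supported on the marks.

For a linked column with marks $(x,z)$ and $(x+1,z')$, where $z'<z$, item 3 gives
$$0=\xi(x)=\xi(x)+a(x+1,z')-a(x,z).$$
So all $a$-marks of $i$ have the same value $u_i=\pi_i(\nu)$. Likewise all $b$-marks of $i$ have a common value $u_i'$.

Row $z_k+1$ has no marks. For an equation $k$, item 4 therefore gives $u(I_k)=\zeta(z_k)=u'(J_k)$. The trivial equations give $u=u'$, so $u$ satisfies every equation.

For an exclusion $k$, let $(x,z_k)$ and $(y,z_k)$ be the marks of $i\in I_k$ and $j\in J_k$. Then $x+y+z_k\le9s\le D$, so $(x,y,z_k)$ is a base point. By (6), $\min(u_i,u_j)=0$. Hence $u\in\operatorname{Sol}(\Sigma)$.

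**From solutions to cyclic functions.** Let $u\in\operatorname{Sol}(\Sigma)$. Choose the data of $\nu$ as follows.

- Let $a$ and $b$ equal $u_i$ on the marks of $i$, and zero elsewhere.
- Put $\xi=0$ and $\eta=0$ on their linked columns.
- Put $\zeta(z_k)=u(I_k)=u(J_k)$ for each equation $k$.
- Take all remaining values of $\xi,\eta,\zeta$ so large that the corresponding expressions in (7) are nonnegative.

Then $\tau(\nu)=0$ and $\pi(\nu)=u$. It remains to check the hypotheses of Lemma 5.

Consider a linked column whose mark has height $h$, and let $h'<h$ be the height of the next mark. There $X=u_i(\mathbf 1[z>h']-\mathbf 1[z\ge h])\ge0$. The same holds for $Y$.

At the height of an equation, every base point has $x+y<5s$, so $x<3s$ or $y<3s$. Thus one of $F_a,F_b$ vanishes, and the other is at least $-\zeta(z_k)$. So $Z\ge0$ there, and $AB=0$ for the same reason.

At the height of an exclusion, $AB=0$ because $u$ is a solution. At all other heights $A=B=0$. By Lemma 5, $\nu$ is cyclic. ∎

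**Corollary 7.** *Let $N=|\Delta_4^d|$ and $\ell\in\mathbb R^m$. The following are equivalent:*

*(i) $\ell\cdot u\ge0$ for all $u\in\operatorname{Sol}(\Sigma)$;*

*(ii) $\ell\cdot\pi+4^N\|\ell\|_1\,\tau\in\operatorname{BR}(4,d)$;*

*(iii) $\ell\cdot\pi+t\tau\in\operatorname{BR}_{\mathcal C}(4,d)$ for some $t\in\mathbb R$.*

*Proof.* Clearly (ii) implies (iii). Proposition 4 and Theorem 6 show that (iii) implies (i).

Assume (i). Intersect the cones $\{L_\sigma\nu\ge0\}$ from Lemma 2 with the coordinate orthants. This writes $\mathcal M$ as a union of pointed cones, defined by integer rows of Euclidean norm at most $4$. By Cramer's rule and Hadamard's inequality, these cones are generated by integer vectors $g\in\mathcal M$ with $\|g\|_\infty\le4^{N-1}$.

If $\tau(g)=0$, then $\ell\cdot\pi(g)\ge0$ by Theorem 6. Otherwise $\tau(g)\ge1$, while $|\ell\cdot\pi(g)|\le4^N\|\ell\|_1$. So the functional in (ii) is nonnegative on $\mathcal M$, and Lemma 2 applies. ∎

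### 6.4. Proof of (b) and (c)

Let $G$ be a graph with vertices $1,\dots,p$. Take unknowns $u_0$ and $u_j,\bar u_j$ for $1\le j\le p$, with constraints
$$u_j+\bar u_j=u_0,\qquad u_j\bar u_j=0,\qquad u_ju_k=0\ \text{ for each edge }jk.$$
This system has size $O(p+|E(G)|)$. Its solutions are the nonnegative multiples of the vectors $(1,\chi,\mathbf 1-\chi)$, where $\chi$ is the indicator vector of a stable set.

**Part (c).** Take $d=9s+2$ and $\ell\cdot u=ku_0-\sum_{j\ge1}u_j$. The vector in Corollary 7(ii) is integral and can be written down in polynomial time. It lies in $\operatorname{BR}_{\mathcal C}(4,d)$ exactly when $G$ has no stable set of size greater than $k$. This proves coNP-hardness.

For membership in coNP, suppose that $w\notin\operatorname{BR}(n,d)$. By Lemma 2 and the generator bound in the proof of Corollary 7, there is an integer vector $g\in\mathcal M$ of polynomial bit length with $w(g)<0$. These conditions can be checked in polynomial time. Conversely, any such $g$ certifies unboundedness, since $c=e^{-tg}$ is Lorentzian for all $t\ge0$ [BH, Theorem 3.14].

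**Part (b).** Let $o$ be an interior point of the stable set polytope $\operatorname{STAB}(G)$. By Corollary 7, the polar of $\operatorname{STAB}(G)-o$ is
$$\Big\{\lambda\in\mathbb R^p:\ (1+\lambda\cdot o)\pi_0-\sum_{j=1}^p\lambda_j\pi_j+t\tau\in\operatorname{BR}_{\mathcal C}(4,d)\text{ for some }t\Big\}.$$
The functionals $\pi_0,\dots,\pi_p,\tau$ are linearly independent. This follows from Theorem 6, because the vectors $(1,\chi)$ span $\mathbb R^{p+1}$ and $\tau(\|\alpha\|_2^2)>0$. So the polar is a linear image of an affine slice of $\operatorname{BR}_{\mathcal C}(4,d)$.

A polytope with the origin in its interior has polyhedral and semidefinite lifts of the same sizes as its polar. This is a consequence of the factorization theorem [GPT], since the two slack matrices are transposes. Hence a lift of $\operatorname{BR}_{\mathcal C}(4,d)$ gives a lift of $\operatorname{STAB}(G)$ of the same type and size, whenever $d\ge9s+2$.

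We now use two published lower bounds.

- Göös, Jain and Watson [GJW, Theorem 1 and the remark after it] give bounded-degree graphs on $p$ vertices whose stable set polytopes need polyhedral lifts of size $2^{\Omega(p/\log p)}$. For these graphs $s=O(p)$, so we may take $p$ proportional to $d$.
- Lee, Raghavendra and Steurer [LRS] give graphs on $p$ vertices whose stable set polytopes need semidefinite lifts of size $2^{p^{\Omega(1)}}$. Here $s=O(p^2)$, so we may take $p$ proportional to $\sqrt d$.

These give the two assertions of (b). ∎

## References

[I] D. Chen, B. Gan, I. Liu, Z. Wang, C. Wu, *Bounded ratios of Lorentzian polynomials I: The ternary theory and optimal bounding constants*, arXiv:2609.06145.

[II] D. Chen, B. Gan, I. Liu, Z. Wang, C. Wu, *Bounded ratios of Lorentzian polynomials II: Quadratic derivatives*, arXiv:2609.07098.

[ALS] N. Arkani-Hamed, T. Lam, M. Spradlin, *Positive configuration space*, arXiv:2003.03904.

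[BH] P. Brändén, J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020).

[BHKL] M. Baker, J. Huh, M. Kummer, O. Lorscheid, *Lorentzian polynomials and matroids over triangular hyperfields 2: Analytic aspects*, arXiv:2607.15375.

[BK] L. Baldi, M. Kummer, *A note on bounded ratios*, arXiv:2609.03934.

[Br] P. Brändén, *Discrete concavity and the half-plane property*, SIAM J. Discrete Math. 24 (2010).

[BRS] A. Bathija, P. Rohatgi, D. Soskin, *Bounded ratios for Lorentzian polynomials*, arXiv:2609.05341.

[GJW] M. Göös, R. Jain, T. Watson, *Extension complexity of independent set polytopes*, SIAM J. Comput. 47 (2018); arXiv:1604.07062.

[GPT] J. Gouveia, P. Parrilo, R. Thomas, *Lifts of convex sets and cone factorizations*, Math. Oper. Res. 38 (2013).

[GS] A. Goncharov, L. Shen, *Geometry of canonical bases and mirror symmetry*, Invent. Math. 202 (2015).

[HHSW] D. Huang, J. Huh, D. Soskin, B. Wang, *Bounded ratios for Lorentzian matrices*, preprint, 2025.

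[KT] A. Knutson, T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).

[KTW] A. Knutson, T. Tao, C. Woodward, *A positive proof of the Littlewood–Richardson rule using the octahedron recurrence*, Electron. J. Combin. 11 (2004).

[LRS] J. R. Lee, P. Raghavendra, D. Steurer, *Lower bounds on the size of semidefinite programming relaxations*, STOC 2015.

[Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.

[Ro] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[Sp] D. Speyer, *Horn's problem, Vinnikov curves, and the hive cone*, Duke Math. J. 127 (2005).

[SW] D. Speyer, L. Williams, *The positive Dressian equals the positive tropical Grassmannian*, arXiv:2003.10231.
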